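\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Packing Steiner Forests with Edge-Connectivity $4k+16$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a multigraph and let $\cS=\{S_1,\ldots,S_t\}$ be a family of disjoint vertex sets. An $\cS$-forest is a forest in which each $S_i$ lies in one component. Zeng proved that $G$ has $k$ edge-disjoint $\cS$-forests if each $S_i$ is $32k$-edge-connected. For Steiner trees, the case $t=1$, the best known bound is $5k+4$, due to DeVos, McDonald and Pivotto. We prove that $\min\{4k+16,5k+4\}$ suffices for every $t$, which also improves the Steiner tree bound for $k\ge13$. For fixed $t$ we lower the bound to $3k+O(\log^{t+1}k)$. When $t=1$ this second proof packs connectors in the sense of West and Wu, and for connectors the coefficient $3$ is best possible. The bound $2k$ conjectured for trees and forests remains open.
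\end{abstract}

\section{Introduction}

By the theorem of Tutte and Nash-Williams, every $2k$-edge-connected multigraph has $k$ edge-disjoint spanning trees \cite{Sch}. Kriesell \cite{Kri} conjectured that the same holds for a set $S$ of terminals: if $S$ is $2k$-edge-connected in $G$, then $G$ has $k$ edge-disjoint trees that each contain $S$. Frank, Kir\'aly and Kriesell \cite{FKK} proved this with $3k$ in place of $2k$ when the non-terminals are pairwise nonadjacent. The first linear bound for general graphs is due to Lau, who reached $24k$ \cite{Lau07,LauT}. West and Wu \cite{WW} lowered it to $6.5k$, and DeVos, McDonald and Pivotto \cite{DMP} to $5k+4$.

In the Steiner forest problem we are given disjoint vertex sets $\cS=\{S_1,\ldots,S_t\}$, called \emph{groups}, and each forest must connect every group. Here too $2k$ is conjectured to suffice, and Chekuri and Shepherd \cite{CS} proved this for Eulerian graphs. The general bounds have been much weaker than those for trees. Lau \cite{LauT} stated the bound $30k$. Zeng \cite{Zeng} found a counterexample to the extension theorem behind it, and repaired the proof to obtain $32k$, or $31k$ for $k\ge8$. Our main result is the following.

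\begin{theorem}\label{thm:main}
Let $\cS=\{S_1,\ldots,S_t\}$ be disjoint vertex sets in a multigraph $G$. If each $S_i$ is $\min\{4k+16,\,5k+4\}$-edge-connected, then $G$ has $k$ edge-disjoint $\cS$-forests.
\end{theorem}

For $k\ge13$ this is new even when $t=1$. Zeng also gave bounds for few groups, namely $9k$ for $t\le3$ and $(2t+3)k+O(t^2)$ in general. We show that the coefficient of $k$ can be taken to be $3$ for every fixed $t$. An \emph{$S$-connector} \cite{WW} is a union of edge-disjoint paths, each meeting $S$ exactly in its two ends, such that replacing each path by an edge gives a connected graph on $S$.

\begin{theorem}\label{thm:small}
For each $t$ there is a constant $M_t$ such that, if each of $t$ disjoint groups is $(3k+M_t\log^{t+1}(2k))$-edge-connected in $G$, then $G$ has $k$ edge-disjoint $\cS$-forests. If $t=1$, then $G$ has $k$ edge-disjoint $S_1$-connectors.
\end{theorem}

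The previous bound for connectors was $6k+6$ \cite{DMP}. West and Wu showed that $3k-1$ is not enough and conjectured that $3k$ is. \v{C}ada, Kabela, Kaiser and Vr\'ana \cite{CKKV} disproved their conjecture. Theorem~\ref{thm:small} shows that it is correct up to an additive term $O(\log^2k)$. Neither of our theorems reaches Kriesell's bound $2k$.

We use Lau's method of cutting the graph along small cuts and extending a prescribed labeling at one vertex. We also use the hypergraph viewpoint of \cite{FKK}, the idea from \cite{WW} of leaving edges unused at each terminal, and the idea from \cite{DMP} of rounding a fractional packing. Three things are added. First, any extension can be pruned so that every non-terminal receives a labeling that is itself easy to extend. This makes the separately balanced vertex set $R$ of Lau and Zeng unnecessary, and already gives $5k+4$ for forests. Second, we prove an extension theorem at connectivity $4k+16$. Third, for fixed $t$ we choose the unused edges on all the cuts together, before any edge is labeled.

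\section{Preliminaries}

Graphs may have parallel edges, and loops are discarded whenever they arise. We write $\delta(X)$ for the set of edges leaving $X$ and $d(X)=|\delta(X)|$. A vertex set is \emph{$\lambda$-edge-connected} if every two of its vertices are joined by $\lambda$ edge-disjoint paths. Throughout, $\lambda\ge2$ is an integer.

A \emph{labeling} gives some of the edges a label from $\{1,\ldots,k\}$ and leaves the others unlabeled. The \emph{excess} $\ex(v)$ of a vertex is the number of labeled edges at $v$ minus the number of distinct labels at $v$. Erasing the label of an edge never increases an excess.

\begin{definition}
A \emph{rooted instance} $(G,w,T)$ consists of a graph $G$, a nonempty set $T$ of \emph{terminals}, and a \emph{root} $w\notin T$, such that $T\cup\{w\}$ is $\lambda$-edge-connected and $d(w)=\lambda$. All other vertices are \emph{Steiner vertices}.

An \emph{extension} of a labeling of $\delta(w)$ is a labeling of $G$ that agrees with it on $\delta(w)$ and has the following property. For each $i$, the edges of $G-w$ with label $i$ connect all of $T$ together with all vertices joined to $w$ by an edge with label $i$.
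\end{definition}

We will need to extend labelings with $\ex(w)\le\lambda/2$. The next example, a version of the obstruction in \cite{DMP}, shows that this requires $\lambda\ge4k-4$. Let $4$ divide $\lambda$ and let $T=\{u,v\}$. Join each pair among $u,v,w$ by $\lambda/4$ edges, and add $\lambda/2$ Steiner vertices adjacent to all three. Give label $1$ to the edges from $w$ to the Steiner vertices. Each Steiner vertex needs a second edge with label $1$, so each of the other $k-1$ labels needs one of the $\lambda/4$ edges $uv$.

Call $X\subseteq V(G)-w$ \emph{tight} if it meets $T$ and $d(X)=\lambda$. An edge can be deleted from a rooted instance exactly when it leaves no tight set. The instance is \emph{reduced} if every edge leaves a tight set and every Steiner vertex has degree $3$. To \emph{split} edges $rx,ry$ at $r$ is to replace them by an edge $xy$.

\begin{theorem}[Mader \cite{Mad}]
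If $d(r)\notin\{0,3\}$ and no bridge is incident with $r$, then some pair of edges can be split at $r$ without changing the edge-connectivity between any two other vertices.
\end{theorem}

\begin{lemma}\label{lem:reduce}
Every rooted instance can be reduced by deleting edges, splitting at Steiner vertices, and deleting isolated Steiner vertices, with each step giving a rooted instance.
\end{lemma}

\begin{proof}
Delete edges and isolated Steiner vertices whenever possible. When no deletion is possible there is no bridge, since $\lambda\ge2$. Mader's theorem then applies at any Steiner vertex whose degree is not $3$. Every step makes the graph smaller.
\end{proof}

The edges of the reduced graph correspond to edge-disjoint trails of $G$ whose inner vertices are Steiner vertices. We shorten these trails to paths. An extension in the reduced graph then \emph{lifts} to $G$, by giving each path the label of its edge. The root and the terminals of degree $\lambda$ lose no edge in the reduction, so they see the same labels in both graphs.

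\begin{lemma}\label{lem:cut}
Let $X$ be tight. Form an \emph{outer} instance by contracting $X$ to a terminal $v_X$, and an \emph{inner} instance by contracting $V(G)-X$ to a root. An extension in the outer instance, together with an extension in the inner instance of the resulting labeling of $\delta(X)$, is an extension in $G$. If $G$ is reduced, then so are both instances.
\end{lemma}

\begin{proof}
Contraction does not lower edge-connectivity, so both are rooted instances. For each label $i$, the inner extension connects $T\cap X$ and the ends in $X$ of all edges of $\delta(X)$ with label $i$. This connected subgraph can take the place of $v_X$ in the outer extension.

Suppose that $G$ is reduced. Steiner vertices keep their degrees, and no edge of $\delta(X)$ can be deleted from either instance. Suppose that another edge $e$ can be deleted from the instance containing it. After this deletion, each $z\in T\cap X$ is reached in the inner instance by $\lambda$ edge-disjoint paths, one starting with each edge of $\delta(X)$. These paths prolong $\lambda$ edge-disjoint $w$--$v_X$ paths to $z$. They also reroute any family of edge-disjoint outer paths that pass through $v_X$. Thus $T\cup\{w\}$ is $\lambda$-edge-connected in $G-e$, a contradiction.
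\end{proof}

A \emph{piece} is a reduced instance in which every tight set is a single terminal or all of $V(G)-w$. Repeated use of Lemma~\ref{lem:cut} breaks a reduced instance into a tree of pieces. The top piece contains $w$. In any other piece, the edges at the root are the edges at a terminal of degree $\lambda$ in the parent piece. To find an extension it is enough to extend through the pieces from the top down.

In a piece, no two Steiner vertices are adjacent. Also, each Steiner vertex has three distinct neighbors: if two of its edges were parallel, moving it across a tight cut containing them would make the cut smaller. We therefore view a piece as a hypergraph on $T\cup\{w\}$. Its hyperedges are the \emph{edges} within $T\cup\{w\}$ and the \emph{stars} at Steiner vertices, each star having three \emph{legs}. A hyperedge is a \emph{root} edge or star if it contains $w$, and an \emph{inner} edge or star otherwise. A root star has one \emph{root leg} and two \emph{lower legs}.

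Let $\cP$ be a family of disjoint nonempty subsets of $T$. Let $\pi(e)$ count the members of $\cP$ that contain some but not all vertices of the hyperedge $e$. Placing each Steiner vertex on the side of a cut that has most of its neighbors shows that every member is counted at least $\lambda$ times. Hence
\begin{equation}\label{eq:count}
\sum_e\pi(e)\ge\lambda|\cP|.
\end{equation}

The next lemma separates the groups. The minimal set and the added edges are used as in \cite[Section 5]{Zeng}. A labeling is a \emph{packing} if every label connects every group.

\begin{lemma}\label{lem:peel}
Suppose that $G$ has $t\ge1$ nonempty groups, each $\lambda$-edge-connected. Let $C$ be a minimal set that meets a group and has $d(C)<\lambda$, and let $T$ be the set of vertices of $C$ that lie in groups. Contract $V(G)-C$ to a vertex $w$, which is isolated if $C=V(G)$, and add $\lambda-d(C)$ edges from $w$ to $T$. The result is a rooted instance.

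Given a packing of the remaining groups in $G/C$, copy its labels to $\delta(w)$ and leave the added edges unlabeled. Any extension of this labeling completes a packing in $G$.
\end{lemma}

\begin{proof}
The set $C$ exists because $d(V(G))=0$, and it splits no group. By minimality, every proper subset $X$ of $C$ that meets $T$ has $d(X)\ge\lambda$. After the edges are added, $d(C)=\lambda$. This proves the first claim. For each label, an extension connects $T$ and the ends in $C$ of all edges of $\delta(C)$ with that label. It therefore connects the groups inside $C$, and replaces the contracted vertex for the groups outside.
\end{proof}

We finish with a rounding lemma. A graph $H$ with nonnegative edge weights is \emph{$K$-strong} if, for every partition $\cP$ of its vertices, the edges between different parts have weight at least $K(|\cP|-1)$. Write $x[S]$ for the total of a vector $x$ on the edges inside $S$. A \emph{$K$-base} is a vector $x\ge0$ with $x[S]\le K(|S|-1)$ for all nonempty $S$, and with equality for $S=V(H)$. Equivalently, it is $K$ times a convex combination of spanning trees. We use the following standard facts \cite[Chapters 50 and 51]{Sch}.
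\begin{itemize}
\item[(S1)] $H$ is $K$-strong if and only if its weight vector dominates a $K$-base. A $k$-strong graph with unit weights has $k$ edge-disjoint spanning trees.
\item[(S2)] If $H/\cP$ and all $H[W]$ with $W\in\cP$ are $K$-strong, then so is $H$. The converse holds when the weight between the parts of $\cP$ is exactly $K(|\cP|-1)$.
\end{itemize}

Consider finitely many \emph{items}, each with a finite set of \emph{options}. A \emph{choice} gives each item a probability distribution on its options, and is \emph{pure} if each distribution is concentrated on one option. Let $f$ be an affine function of these probabilities. The \emph{influence} on $f$ of a set $J$ of options of one item is the largest minus the smallest coefficient in $f$ of an option in $J$.

The proof below combines the argument of Beck and Fiala \cite{BF} with the iterative refinement of Linhares, Olver, Swamy and Zenklusen \cite{LOSZ}.

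\begin{lemma}\label{lem:round}
Suppose we have finitely many graphs whose edge weights are nonnegative affine functions of the choice, and finitely many further affine functions called \emph{loads}. Suppose that each nonempty set $J$ of options of an item has total influence at most $\alpha(|J|-1)$ on the edge weights, and at most $\beta(|J|-1)$ on the loads. Let $a,h>0$ satisfy $\alpha/a+\beta/h<1$. If all the graphs are $K$-strong at a choice $z$, then they are all $(K-a)$-strong at some pure choice.

If the functions have integer coefficients and constant terms, and $K,a,h$ are integers with $a,h\ge2$, then the pure choice can be taken so that the graphs are $(K-a+2)$-strong, and each load that is at most an integer $L$ at $z$ becomes at most $L+h-2$.
\end{lemma}

\begin{proof}
We change $z$ gradually. An option is \emph{live} while its probability is positive. The \emph{current influence} on a load, or on a graph, is the sum over all items of the influence of their live options on that load, or on the edge weights of that graph. Initially all graphs and loads are \emph{watched}. Watched graphs will stay $K$-strong and edge-disjoint. Repeatedly take the first step that applies.
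\begin{enumerate}
\item If a watched graph $H$ has a partition $\cP$ with $1<|\cP|<|V(H)|$ and weight exactly $K(|\cP|-1)$ between its parts, replace $H$ by $H/\cP$ and the graphs $H[W]$ with $W\in\cP$, $|W|\ge2$.
\item Release a watched graph whose current influence is less than $a$, or a watched load whose current influence is less than $h$.
\item If $z$ is not pure, let $N=\sum(|J|-1)$, summed over the live sets $J$ of all items. At most $\alpha N/a+\beta N/h<N$ objects are watched. The choices supported on live options form a set of dimension $N$, so some direction in it preserves every watched load and the total weight of every watched graph. Move in this direction until an option dies or step 1 applies.
\end{enumerate}
Only finitely many replacements, releases and deaths are possible. The process therefore ends at a pure choice with everything released. After a graph is released, its weights change by less than $a$ in total, so it ends $(K-a)$-strong. By (S2), so do the original graphs.

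In the integer case, the influence on a graph at its release is at most $a-1$. If an item has positive influence on a function, then its later effect is strictly smaller than that influence, because all its live options have positive probability. So the weights change by less than $a-1$ in total. They end as integers, so every partition falls short of $K(|\cP|-1)$ by at most $a-2$. Likewise a load increases by less than $h-1$ and ends as an integer.
\end{proof}

\section{When $t$ is small}

In this section we prove Theorem~\ref{thm:small}. A root star can join its two terminals in any label, provided that its root leg is unlabeled. We will \emph{reserve} one edge at each Steiner vertex, and never label a reserved edge. If every edge is reserved with probability $1/3$, then each piece is $\lambda/3$-strong in expectation. The effect of one decision fades geometrically down the tree of pieces, and this lets us round with a small loss.

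\begin{proof}[Proof of Theorem~\ref{thm:small}]
It is enough to show that $\lambda$-edge-connectivity gives a packing whenever $k\le\lambda/3-M'_t\log^{t+1}\lambda$, for a constant $M'_t$.

\medskip\noindent\emph{Levels.}
Apply Lemma~\ref{lem:peel} to $G$, then to $G/C$, and so on until no group remains. This gives at most $t$ rooted instances, which we call \emph{levels}. Reduce each level and break it into pieces. Starting from the empty labeling of the final contracted graph, we will label the levels from last to first, each from the top down.

Consider an edge $e$ at the root of a level, and the first later level that contains $e$. If $e$ lies on the path corresponding to an edge $f$ of the reduced graph of that later level, call $e$ a \emph{copy} of $f$. It will receive the label of $f$. If there is no such level or no such $f$, call $e$ \emph{free}. It will be unlabeled. An edge $f$ has at most two copies in each earlier level, because these copies are edges of one path with a common end.

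\medskip\noindent\emph{Reserving edges.}
We decide which edges of the reduced graphs are reserved, in the order in which the pieces will be labeled. A copy of $f$ is reserved exactly when $f$ is. All other decisions are made by the following items, whose options are initially chosen independently.
\begin{itemize}
\item A free edge, or an inner edge of a piece, selects itself with probability $1/3$. It is reserved if selected.
\item An inner star selects one of its three legs uniformly, and reserves only that leg.
\item A root star selects one of its two lower legs uniformly. The selected leg is reserved if and only if the root leg is not. The other lower leg is not reserved.
\end{itemize}

In a piece, each unreserved inner edge, each inner star, and each root star with a reserved root leg supplies a path of unreserved edges between two terminals. Regard these paths as the edges of a graph $\Pi$ on the terminals. Suppose that $\Pi$ is $k$-strong and that the reserved edges at the root are unlabeled. Label the paths according to $k$ edge-disjoint spanning trees of $\Pi$. In each root star with a labeled root leg, give the same label to the unselected lower leg. This is an extension that labels no reserved edge. It remains to find a pure choice for which every $\Pi$ is $k$-strong.

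\medskip\noindent\emph{Truncation.}
For a root star $y$, let $\rho_y$ indicate that its root leg is reserved. Trace that leg back through copies to an edge that is decided by an item $y_1$, and let $\xi_1$ indicate that $y_1$ selects this edge. If $y_1$ is a root star, then $\rho_y=\xi_1(1-\rho_{y_1})$. Otherwise $\rho_y=\xi_1$. Continuing from $y_1$ gives distinct \emph{ancestors} $y_1,\ldots,y_m$ of $y$, with indicators $\xi_1,\ldots,\xi_m$. By induction, $\mathbb E\rho_y=1/3$.

Let $D$ be the least even integer with $2^D\ge\lambda$, and put
\[
\sigma_y=\sum_{j=1}^{\min\{m,D\}}(-1)^{j-1}\xi_1\cdots\xi_j\ \in\{0,1\}.
\]
If $m\le D$, then $\sigma_y=\rho_y$. Otherwise $\rho_y-\sigma_y=\xi_1\cdots\xi_D\,\rho_{y_D}$. In both cases $\sigma_y\le\rho_y$ and $\mathbb E\sigma_y\ge1/3-1/\lambda$. From now on we keep the path through $y$ in $\Pi$ only when $\sigma_y=1$.

Weight every possible edge of $\Pi$ by the probability that it is present. An inner edge has weight $2/3$, and each of the three pairs in an inner star has weight $1/3$. Suppose for a moment that root stars have weight exactly $1/3$. For a partition $\cP$ of the terminals of the piece, an inner hyperedge $e$ then has weight $\pi(e)/3$ between the parts, and a root hyperedge has weight $(\pi(e)-1)/3$. There are $\lambda$ root hyperedges, so \eqref{eq:count} gives total weight at least $\lambda(|\cP|-1)/3$. The true weights are smaller by at most $1$ in total. Thus each weighted graph is $(\lambda/3-1)$-strong.

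\medskip\noindent\emph{Rounding.}
The \emph{depth} of a root star is its number of ancestors, and other items have depth $0$. We fix the options in $D$ rounds, one for each residue of the depth modulo $D$. Items of later rounds keep their independent distributions. Each weight depends on at most one item of the current round, so it is an affine function of the choice for that round.

Fix an item $u$ of the round. Its influence on the weights of its own paths is at most $3$. If $u=y_j$ for a root star $y$ and some $j\le D$, then its influence on $\mathbb E\sigma_y$ is at most $\mathbb E[\xi_1\cdots\xi_{j-1}]$. We claim that for each $j$,
\begin{equation}\label{eq:infl}
\sum_{y:\,y_j=u}\mathbb E[\xi_1\cdots\xi_{j-1}]\le3(2j+1)^{t-1}.
\end{equation}
We reach $y$ from $u$ in $j$ steps. Each step takes an edge decided by the current item, passes to a copy zero or more times, and arrives at a root star having the resulting edge as its root leg. A leg, or an edge at the root of a level, leads directly to at most one new root star. An inner edge leads to at most two, one at each end. So, apart from copying, there are at most three ways to start.

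Each passage to a copy enters an earlier level. The copying is therefore determined by stating, for each of the other levels, either that it is not entered, or in which step and through which of two copies it is entered. This gives at most $(2j+1)^{t-1}$ patterns. Once the start and the pattern are fixed, the only remaining freedom is the lower leg taken at each intermediate root star. The two legs have selection probabilities summing to $1$, so the corresponding terms of \eqref{eq:infl} sum to at most $1$. This proves the claim.

Apply Lemma~\ref{lem:round} in each round, with no loads, $\alpha=3+3D(2D+1)^{t-1}$ and $a=2\alpha$. At the end the choice is pure and every $\Pi$ is $(\lambda/3-1-2\alpha D)$-strong. Since $\alpha D=O(\log^{t+1}\lambda)$ for fixed $t$, we obtain the packing.

\medskip
Finally let $t=1$. There is one level, its terminal set is $S_1$, and all edges at its root are unlabeled. Every Steiner vertex of the reduced graph has either no labeled edge, or exactly two with a common label. Each label class is therefore an edge-disjoint union of cycles through at most one terminal and paths meeting $S_1$ exactly in their ends. Discard the cycles, lift the paths to $G$, and shorten the resulting trails to paths. This gives $k$ edge-disjoint $S_1$-connectors.
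\end{proof}

\section{Statement and Proof of Extension Theorem}

\begin{theorem}[Extension Theorem]\label{thm:ext}
Let $\lambda=4k+16$ and let $(G,w,T)$ be a rooted instance. Every labeling of $\delta(w)$ with $\ex(w)\le2k+14$ has an extension in which $\ex(v)\le2k+14$ for every terminal $v$ of degree $\lambda$.
\end{theorem}

Throughout this section,
\[
K=k+1,\qquad b=2k+14=\lambda-2K,\qquad L=3k+9=\lambda/2+K.
\]
The proof has three parts. Part 1 reduces the theorem to a degree-bounded spanning tree problem in one piece. Part 2 finds a fractional solution with $K$ trees that uses at most $L$ edges at each terminal of degree $\lambda$. Part 3 rounds this solution and assigns the labels.

\subsection{Extension Theorem Proof Part 1: Recursing down to a piece}

By Lemmas~\ref{lem:reduce} and~\ref{lem:cut} we may assume that the instance is a piece, since the conclusion for a parent piece is the hypothesis for its children. If $|T|=1$, then every edge joins $w$ to the terminal and there is nothing to prove. So let $|T|\ge2$.

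Call a root hyperedge \emph{labeled} if its edge at $w$ is labeled. For each label that occurs, call one root hyperedge with that label its \emph{leader}. The other labeled hyperedges are \emph{bad}. There are at most $k$ leaders and at most $b$ bad hyperedges. We make each hyperedge an item, with these options.
\begin{itemize}
\item An inner hyperedge or an unlabeled root star is \emph{idle}, or \emph{joins} two of its terminals.
\item A labeled root hyperedge \emph{attaches} to one of its terminals. A leader that is a star may instead join its two terminals.
\item An unlabeled root edge is idle.
\end{itemize}
Let $H$ be the graph on $T$ with one edge $f$ for each joining option, and let $x_f$ be the probability of that option. The load $\ell(v)$ of a terminal is the expected number of hyperedges that attach to $v$ or join $v$ to another terminal.

We will look for $x$ below a capacity vector $c$. Let $c^0_f=1/3$ if $f$ comes from an inner star, and $c^0_f=1$ otherwise. For a family $\cP$ of disjoint subsets of $T$, write $c(\cP)$ for the capacity of the edges between different members, and $c_e(\cP)$ for the part that comes from the hyperedge $e$. We use the same notation for $c^0$, and we write $[\,\cdot\,]$ for an indicator.

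If $\cP$ partitions $T$ into $p$ parts, then $\pi(e)\le3c^0_e(\cP)+[w\in e]+[e\text{ is bad}]$. By \eqref{eq:count} and $\lambda\ge4K$,
\begin{equation}\label{eq:three}
c^0(\cP)\ge\frac{\lambda(p-1)-b}{3}=\frac{\lambda(p-2)+2K}{3}\ge K(p-1)\qquad\text{if }p\ge3.
\end{equation}
If every partition into two parts also has capacity at least $K$, put $c=c^0$.

Otherwise we are in the \emph{tilted case}. Fix a partition $\{A,B\}$ with $c^0(\{A,B\})<K$. Let $n_3$ be the number of inner stars meeting both sides, $n_2$ the number of edges of $H$ between the sides that do not come from inner stars, and $n_0$ the number of bad stars meeting both sides. Then $n_2+\frac23n_3<K$, while \eqref{eq:count} gives $2(n_2+n_3)+n_0\ge\lambda$. Hence
\begin{equation}\label{eq:tilt}
n_2+n_3\ge(\lambda-b)/2=K\qquad\text{and}\qquad n_0\ge\lambda-3K\ge K.
\end{equation}
Choose $\theta\in(2/3,1]$ with $n_2+\theta n_3=K$. In each of these $n_3$ \emph{tilted} stars, give capacity $\theta/2$ to the two pairs between $A$ and $B$, and $1-\theta$ to the third pair. Put $c=c^0$ elsewhere.

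\begin{lemma}\label{lem:cap}
The graph $H$ with weights $c$ is $K$-strong. The capacities of each inner star sum to $1$, and each is at most $1/2$.
\end{lemma}

\begin{proof}
Only the first claim in the tilted case needs proof. If a partition $\cP$ refines $\{A,B\}$, then $c(\cP)\ge c^0(\cP)$. Let $\mathcal Q$ partition $A$ into at least two parts. By \eqref{eq:three},
\[
c(\mathcal Q)+K=c(\mathcal Q\cup\{B\})\ge K|\mathcal Q|.
\]
So $H[A]$ is $K$-strong, and likewise $H[B]$. As $c(\{A,B\})=K$, the claim follows from (S2).
\end{proof}

\subsection{Extension Theorem Proof Part 2: Constructing a fractional extension}

The next proof uses an exchange argument in the style of F\"urer and Raghavachari \cite{FR}.

\begin{lemma}\label{lem:frac}
There is a choice for which $x$ is a $K$-base and $\ell(v)\le L$ for every terminal $v$ of degree $\lambda$.
\end{lemma}

\begin{proof}
Consider the choices for which $x$ is a $K$-base and $x\le c$. Such choices exist by Lemma~\ref{lem:cap} and (S1), because the capacities of each hyperedge sum to at most $1$. Among them minimize the convex function
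\[
\Phi=\sum_{v\in T:\ d(v)=\lambda}\max\{0,\ell(v)-L\},
\]
and suppose that the minimum is positive.

Let $U$ be the set of terminals of degree $\lambda$ whose load is at least $L$ in every minimizer. No terminal of degree $\lambda$ has load above $L$ in one minimizer and below $L$ in another, since their midpoint would be better. By averaging, we can fix a minimizer in which every terminal of degree $\lambda$ outside $U$ has load below $L$. Then $U\ne\emptyset$ and
\begin{equation}\label{eq:over}
\ell(U)>L|U|.
\end{equation}
No sufficiently small feasible change lowers a load in $U$ without raising another load in $U$. Such a change would either lower $\Phi$ or contradict the definition of $U$. In particular, a labeled root star with a terminal outside $U$ attaches to $U$ with probability zero.

Call a nonempty set $S\subseteq T$ \emph{full} if $x[S]=K(|S|-1)$. The set $T$ and all singletons are full. By supermodularity of $x[\cdot]$, the union and intersection of two intersecting full sets are full.

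Let $f$ be an edge of $H$ that avoids $U$ and has $x_f<c_f$, and let $S$ be the smallest full set containing both its ends. We claim that $S$ avoids $U$. Suppose that $v\in S\cap U$. Since $x[S]-x[S-v]\ge K$, some edge $g$ inside $S$ is incident with $v$ and has $x_g>0$. Raise $x_f$ and lower $x_g$ by the same small amount. Every full set containing both ends of $f$ contains $S$, so $x$ remains a $K$-base. The probability given to $f$ can be taken from a non-joining option of its hyperedge, since $x_f<c_f$. The probability taken from $g$ is given to the idle option or, for a leader, to attachment at the end other than $v$. This lowers $\ell(v)$ and raises no load in $U$, which proves the claim.

Let $\cP$ be the partition of $T-U$ into maximal full subsets. By the claim, $x=c$ on all edges between its members. In the tilted case, $c(\{A,B\})=K$ forces $A$ and $B$ to be full, and forces $x=c$ between them. In that case we replace each member of $\cP$ by its nonempty intersections with $A$ and $B$. The members are still full, and still $x=c$ between them.

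Put $p=|\cP|$ and $u=|U|$, and let $s_e$ be the probability that $e$ attaches to a vertex of $U$. Subtracting the edges that avoid $U$ from $x[T]=K(|T|-1)$ shows that the edges meeting $U$ have total weight $K(u+p-1)-c(\cP)$. Therefore
\begin{equation}\label{eq:load}
\ell(U)=K(u+p-1)-c(\cP)+x[U]+\sum_es_e.
\end{equation}
We contradict \eqref{eq:over} in each of three cases.

\medskip\noindent\emph{Case 1: $p=0$.}
Here $U=T$, so $u\ge2$. Since $b+k\le\lambda$ and $2K\le L$,
\[
\ell(U)\le2K(u-1)+b+k\le2L+2K(u-2)\le Lu.
\]

\medskip\noindent\emph{Case 2: $p\ge1$ and $u\ge2$.}
We have $K=\lambda/4-3$, so \eqref{eq:count} gives $Kp\le\frac14\sum_e\pi(e)-3$. Also $\sum_e|e\cap U|=\lambda u$ and $x[U]\le K(u-1)$. Let $x_e[U]$ be the part of $x[U]$ that comes from $e$. Substituting in \eqref{eq:load} gives
\begin{equation}\label{eq:gamma}
\ell(U)\le\tfrac32K(u-1)+\tfrac14\lambda u-3+\sum_e\gamma(e),
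\end{equation}
where
\[
\gamma(e)=\tfrac14\bigl(\pi(e)-|e\cap U|\bigr)-c_e(\cP)+\tfrac12x_e[U]+s_e.
\]
We bound $\gamma(e)$ for each kind of hyperedge.
\begin{itemize}
\item An inner edge has $\gamma(e)\le0$.
\item An inner star with three vertices in $U$ has $\gamma(e)\le-\frac34+\frac12$. With two it has $\gamma(e)\le-\frac14+\frac14$. With none it has $\gamma(e)\le0$, since $c_e(\cP)\ge\frac12$ if $\pi(e)=2$ and $c_e(\cP)=1$ if $\pi(e)=3$.
\item An inner star with one vertex in $U$ has $\gamma(e)=0$ if $\pi(e)=1$, and $\gamma(e)=\frac14-c_e(\cP)$ if $\pi(e)=2$. This can be positive only for a tilted star, and is then at most $\theta-\frac34\le\theta/4$.
\item A root edge has $\gamma(e)\le\frac14$ if unlabeled, and $\gamma(e)\le\frac34$ if labeled.
\item A root star with exactly one terminal in $U$ has $\gamma(e)=0$. With two it has $\gamma(e)\le0$ if unlabeled, and $\gamma(e)\le\frac12$ if labeled, as $x_e[U]+s_e\le1$. With none it has $\gamma(e)\le\frac14$ if unlabeled, and $\gamma(e)\le\frac12$ if labeled.
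\end{itemize}
Allow $\frac14$ for each unlabeled root hyperedge and $\frac34$ for each labeled one. In the tilted case, the bad stars leave at least $n_0/4$ of this allowance unused. By \eqref{eq:tilt} this covers the tilted stars, which contribute at most $\theta n_3/4\le K/4$. Hence $\sum_e\gamma(e)\le\lambda/4+(b+k)/2$. Now \eqref{eq:gamma} and $u\ge2$ give
\[
\ell(U)\le\frac{5k+11}{2}\,u+k+\frac{13}{2}=Lu-\frac{k+7}{2}\,u+k+\frac{13}{2}<Lu.
\]

\medskip\noindent\emph{Case 3: $U=\{v\}$.}
Let $m$ be the number of labeled edges $wv$. At most $2(\lambda-m)$ hyperedges meet both $\{v,w\}$ and the nonempty set $T-v$, so $m\le\lambda/2$ by \eqref{eq:count}. Equation \eqref{eq:load} reads
\[
\ell(v)=Kp-c(\cP)+m.
\]
If $p=1$, or if we are in the tilted case and $\{v\}$ is $A$ or $B$, then the edges of $H$ at $v$ have total weight $K$. In that event $\ell(v)=K+m\le L$. Assume from now on that neither holds.

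The $m$ labeled edges $wv$ have $\pi(e)=0$, and at least $m-k$ of them are bad. Every other hyperedge satisfies
\[
\pi(e)\le3c^0_e(\cP)+[v\in e]+[w\in e]+[e\text{ is bad}].
\]
By \eqref{eq:count}, $\lambda p\le3c^0(\cP)+2(\lambda-m)+b-(m-k)$. Since $\lambda\ge4K$, it follows that
\[
\ell(v)\le2K+\frac{b+k}{3}-\frac{K(p-2)}{3}+\bigl(c^0(\cP)-c(\cP)\bigr).
\]
We check that $c^0(\cP)-c(\cP)\le K(p-2)/3$. This is clear unless we are in the tilted case. If $p=2$, then $\cP=\{A-v,B-v\}$, and tilting only increased the capacities between these sets. If $p\ge3$, then the difference is at most $(\theta-\frac23)n_3\le\theta n_3/3\le K/3$. We conclude that $\ell(v)\le2K+(b+k)/3=3k+20/3<L$.
\end{proof}

\subsection{Extension Theorem Proof Part 3: Rounding and labeling}

Apply Lemma~\ref{lem:round} to $H$ and the loads of the terminals of degree $\lambda$, starting from the choice in Lemma~\ref{lem:frac}. A set $J$ of at least two options has influence at most $|J|\le2(|J|-1)$ on the edge weights. Its influence on the loads is at most $2$ if $|J|=2$, and at most $3$ in general. We may thus take $\alpha=\beta=2$, $a=3$ and $h=7$, since $2/3+2/7<1$. We obtain a pure choice in which these loads are at most $L+5=3k+14$ and the chosen edges of $H$ form a $k$-strong graph. Let $F_1,\ldots,F_k$ be edge-disjoint spanning trees of that graph.

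As in \cite{DMP}, we arrange that an edge coming from the leader of label $i$ lies in $F_i$ or in no tree. If such an edge lies in $F_j$ with $j\ne i$, the symmetric exchange property of spanning trees lets us swap it with an edge of $F_i$. Each label has at most one leader, so the swap displaces no leader from its own tree. After at most $k$ swaps the trees are as required.

Give label $i$ to the paths of $G$ that correspond to the edges of $F_i$. Each labeled root star that is not used by a tree passes its label to one lower leg, whose terminal its option joins or attaches to. The result is an extension. A terminal of degree $\lambda$ has at most $3k+14$ labeled edges, and it sees all $k$ labels because $|T|\ge2$. Its excess is therefore at most $2k+14$. This proves Theorem~\ref{thm:ext}.\qed

\section{Steiner Forest Packing}

The vertex obtained by contracting $C$ in Lemma~\ref{lem:peel} belongs to no group, yet its labels must later be extended into $C$. The next lemma bounds the excess at all such vertices at no cost in connectivity.

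\begin{lemma}\label{lem:prune}
Reduce a rooted instance $(G,w,T)$ as in Lemma~\ref{lem:reduce}. If a labeling of $\delta(w)$ has an extension in the reduced instance, then it has an extension in $G$ with $\ex(r)\le\lceil d(r)/2\rceil$ for every Steiner vertex $r$.
\end{lemma}

\begin{proof}
The bound holds in the reduced instance, since a vertex of degree $3$ has excess at most $2$. We undo the operations one at a time. Deleted edges are restored unlabeled, and so are split pairs that gave a loop or an unlabeled edge.

For each $i$, let $Q_i$ be the component containing $T$ in the subgraph of $G-w$ with label $i$, where $G$ is the current graph. Before each step, erase label $i$ from all edges of $G-w$ outside $Q_i$. Then every vertex other than $w$ that sees label $i$ lies in $Q_i$.

Suppose that $rx$ and $ry$ were split into an edge $xy$ that has label $i$. Undoing the split raises $d(r)$ by $2$, so we may raise $\ex(r)$ by $1$. If $r$ does not yet see label $i$, give that label to both $rx$ and $ry$. Otherwise $r\in Q_i$, and one of the two edges is enough. If $xy$ is incident with $w$, say $x=w$, label only $rx$. If it is not, then $r$ is connected to one of its ends in $Q_i-xy$, say to $x$, and we label only $ry$. In every case we have an extension, $\ex(r)$ rises by $1$, and no other excess rises.
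\end{proof}

\begin{theorem}[Steiner Forest Packing]\label{thm:forest}
Let $\lambda$ and $k$ be such that, in every rooted instance, every labeling of $\delta(w)$ with $\ex(w)\le\lambda/2$ has an extension. Then every graph with disjoint $\lambda$-edge-connected groups has a packing in which $\ex(r)\le\lceil d(r)/2\rceil$ for every vertex $r$ outside the groups.
\end{theorem}

\begin{proof}
We use induction on the number of nonempty groups. If there are none, label no edge. Otherwise take $C$ as in Lemma~\ref{lem:peel}, and apply the induction hypothesis to $G/C$ with the remaining groups. The contracted vertex lies in no group and has degree at most $\lambda-1$, so its excess is at most $\lceil(\lambda-1)/2\rceil\le\lambda/2$.

The labeling copied to the root therefore has an extension in the reduced instance. Lemma~\ref{lem:prune} turns it into an extension with the required bound at all vertices of $C$ outside the groups. By Lemma~\ref{lem:peel}, this completes a packing in $G$. Vertices outside $C$ keep their degrees and labels, so the bound holds for them too.
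\end{proof}

For small $k$ we use the known extension theorems for trees, in the following form.

\begin{theorem}[{\cite[Lemma 4.1]{DMP}; for $k=2$, \cite{WW} as stated in \cite[Theorem 3.1]{Zeng}}]\label{thm:known}
Let $k\ge3$ and $\lambda=2\lceil(5k+3)/2\rceil$, or let $k=2$ and $\lambda=13$. In a rooted instance, a labeling of $\delta(w)$ has an extension if it uses every label and leaves at least $k$ edges unlabeled.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=1$ is trivial. Each label class of a packing contains an $\cS$-forest, so it is enough to check the hypothesis of Theorem~\ref{thm:forest}. For $\lambda=4k+16$ it follows from Theorem~\ref{thm:ext}, since $\lambda/2\le2k+14$.

Now take $\lambda$ as in Theorem~\ref{thm:known}, so that $4k\le\lambda\le5k+4$, and let $\ex(w)\le\lambda/2$. Give each missing label to one unlabeled edge at $w$. The number of labeled edges at $w$ becomes $k+\ex(w)\le\lambda-k$, so Theorem~\ref{thm:known} gives an extension. Erasing the added labels leaves an extension of the original labeling.
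\end{proof}

\end{document}
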